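\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\mathrm{va}_c}
\newcommand{\chis}{\vec{\chi}^{\,\ast}}
\newcommand{\chif}{\vec{\chi}_f}

\title{A Short Proof of the Hardness of Fractional Digraph Colourings
and Circular Vertex Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochst\"attler, Schr\"oder and Steiner determined the complexity of three
colouring parameters by three separate arguments. We derive their main theorem
from one elementary encoding of set splitting. For fixed $p>1$, it is NP-hard
to decide whether
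\begin{itemize}
\item the \emph{star dichromatic number} of a digraph is at most $p$
($p$ real),
\item the \emph{fractional dichromatic number} of a digraph is at most $p$
($p$ real),
\item the \emph{circular vertex arboricity} of a graph is at most $p$
($p$ rational).
\end{itemize}
The proof does not use the Hell--Ne\v{s}et\v{r}il dichotomy, and it treats
$p<2$, $p=2$ and $p>2$ alike. In particular it covers the fractional
dichromatic number at $p=2$, which they left open.
\end{abstract}

All graphs and digraphs are finite and have no loops. Parallel edges are
permitted, and two of them form a cycle. In a digraph, \emph{cycle} and
\emph{path} always mean directed cycle and directed path. A vertex set is
\emph{acyclic} if it induces no cycle. An \emph{$a$-interval} is a subset
$\{i,i+1,\ldots,i+a-1\}$ of $\Z_k$.

\paragraph{Star Dichromatic Number and Circular Vertex Arboricity}
Circular colourings of digraphs go back to \citet{bokal}, and their complexity
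was determined by \citet{feder}. The variant considered here is due to
\citet{wang} for graphs and to \citet{star} for digraphs.

\begin{definition}
Let $k\ge d\ge1$ be integers. An \emph{acyclic $(k,d)$-colouring} of a graph or
digraph is a map from its vertices to $\Z_k$ under which every $d$-interval has
an acyclic pre-image. The infimum of $k/d$ over all such colourings is called
the \emph{star dichromatic number} $\chis(D)$ for a digraph $D$, and the
\emph{circular vertex arboricity} $\va(G)$ for a graph $G$.
\end{definition}

When $k>d$ are given, we write $m:=k-d$ and call a subset of $\Z_k$ \emph{wide}
if it lies in no $d$-interval. A non-empty subset cuts the circle $\Z_k$ into
\emph{gaps} of total length $k$, and it is wide exactly when every gap has
length at most $m$. A coloured vertex set, path or cycle is wide if its set of
colours is. So a colouring is acyclic if and only if all cycles are wide.

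\begin{theorem}[\citealp{wang,star}]\label{attained}
Let $k>d\ge1$. A digraph $D$ has an acyclic $(k,d)$-colouring if and only if
$\chis(D)\le k/d$. The same holds for a graph $G$ and $\va(G)$.\footnote{For
completeness: if there are $n$ vertices and the infimum is at most $k/d$, take
an acyclic $(k',d')$-colouring with $k(1-d'/k')<m+1/n$ and rescale it to
$\mathbb{R}/k\Z$. On every cycle the gaps are shorter than $m+1/n$. Rotate so
that all $n$ fractional parts are at most $1-1/n$, and round down. The gaps
become integers smaller than $m+1$.}
\end{theorem}

\paragraph{Fractional Dichromatic Number}
Put non-negative weights on the acyclic sets of a digraph $D$ so that the sets
containing any given vertex have total weight at least $1$. The least possible
sum of all weights is the \emph{fractional dichromatic number} $\chif(D)$. Given
an acyclic $(k,d)$-colouring, we may put weight $1/d$ on the pre-image of
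$\{i,\ldots,i+d-1\}$ for each $i\in\Z_k$, so $\chif(D)\le\chis(D)$. If
$\chif(D)\le p$, then normalising optimal weights gives a random acyclic set $S$
with
\begin{equation}\label{random}
\Pr[v\in S]\ge 1/p\qquad\text{for all }v\in V(D).
\end{equation}

\paragraph{Set Splitting}
Let $T$ be a non-empty family of $3$-element subsets of a finite set $U$. A set
$P\subseteq U$ \emph{splits} a triple $e\in T$ if $e$ meets both $P$ and
$U\setminus P$. The instance $(U,T)$ is \emph{splittable} if some $P$ splits all
triples. The following is our only source of hardness. Part (ii), a consequence
of the PCP theorem, is used only for irrational $p$.

\begin{theorem}\label{splitting}\leavevmode
\begin{enumerate}
\item[(i)] \textup{\citep{lovasz,schaefer}} Deciding whether $(U,T)$ is
splittable is NP-complete.
\item[(ii)] \textup{\citep{guruswami}} For some constant $\varepsilon>0$, it is
NP-hard to distinguish splittable instances from those in which every $P$ leaves
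at least $\varepsilon|T|$ triples unsplit.
\end{enumerate}
\end{theorem}

\section{Outline}
We prove the main theorem of \citet{hss} in the following form.

\begin{theorem}\label{main}
Let $p>1$ be fixed.
\begin{itemize}
\item If $p$ is rational, deciding $\chis(D)\le p$ for a digraph $D$ is
NP-complete.
\item For every real $p$, deciding $\chif(D)\le p$ for a digraph $D$ is NP-hard.
It is NP-complete if rational numbers can be compared with $p$ in polynomial
time, for instance if $p$ is rational or algebraic.
\item If $p$ is rational, deciding $\va(G)\le p$ for a (multi-)graph $G$ is
NP-complete.
\end{itemize}
\end{theorem}

The second item differs from the original in two ways. It includes $p=2$, and it
states the assumption on comparisons with $p$ that the original proof of
NP-membership uses tacitly. Without some such assumption membership is false;
see Section~\ref{remarks}.

The original proof treats each parameter separately and distinguishes cases at
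$p=2$ each time. It develops circular homomorphisms, and it analyses a
vertex-splitting operation by linear programming duality. Its hardness comes
from four results: the dichotomy theorem of \citet{hn}, and the hardness of
digraph $2$-colouring, of the fractional chromatic number at every real
threshold above $2$, and of Hamiltonicity in cubic planar graphs. None of these
ingredients is used here.

In Section~\ref{encoding} we represent an element of $U$ by a copy of $\Z_k$,
to be coloured by $i\mapsto i$ or by $i\mapsto-i$. What remains is to pass a
colour from one vertex to another. Section~\ref{directed} does this for digraphs
and Section~\ref{undirected} for graphs, both times by duplicating a vertex of a
circulant and counting.

Several ideas are borrowed. Set splitting is a familiar starting point for
digraph $2$-colouring \citep{bokal,hlm}. Duplicating a vertex imitates the
classical use of $K_{n+1}$ minus an edge to force equal colours in an
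$n$-colouring. The count in Observation~\ref{count} is the one behind the
no-homomorphism lemma of \citet{ac}. Lemma~\ref{intervals}, as well as the graph
$H$ and the bundles of parallel paths in Section~\ref{undirected}, appear in
\citet{hss}; we prove all that we need about them.

\section{Set Splitting and Reflections}\label{encoding}
Fix integers $k>d\ge2$ with $d=2t$ even. They need not be coprime.

\begin{observation}\label{count}
Let $|B|=k$ and let $1\le a<k$ be an integer.
\begin{enumerate}
\item[(i)] If a random set $S\subseteq B$ always has at most $a$ elements and
contains each element of $B$ with probability at least $\rho$, then
$\Pr[\,|S|<a\,]\le a-k\rho$.
\item[(ii)] If a map $B\to\Z_k$ sends at most $a$ elements into each
$a$-interval, it sends exactly $a$ into each.
\end{enumerate}
\end{observation}
\begin{proof}
The non-negative integer $a-|S|$ has expectation at most $a-k\rho$. For (ii),
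apply (i) to the pre-image of a uniformly random $a$-interval, with $\rho=a/k$.
\end{proof}

Let $X\subseteq\Z_k$ consist of $t$ and of those integers $0,m,2m,\ldots$ that
are at most $t$. Given an instance $(U,T)$, create for each $u\in U$ a
\emph{block} of vertices $u_i$, $i\in\Z_k$. Identify all the vertices $u_0$ to a
single vertex $z$, and let $W$ be the union of the blocks. For a triple $e\in T$
and a vertex set $S$, put
\[
Y_e^{\pm}:=\{u_{\pm i}: u\in e,\ i\in X\},\qquad
P(S):=\{u\in U: u_i\in S\text{ for all }i\in X\}.
\]

\begin{lemma}\label{code}\leavevmode
\begin{enumerate}
\item[(i)] If $(U,T)$ is splittable, then each block can be coloured by
$u_i\mapsto i$ or by $u_i\mapsto-i$ so that all sets $Y_e^+$ and $Y_e^-$ are
wide.
\item[(ii)] Let $e\in T$ and $z\in S$. If $\{i:u_i\in S\}$ is a $d$-interval for
each $u\in e$, and $S$ contains neither $Y_e^+$ nor $Y_e^-$, then $P(S)$ splits
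$e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $P$ split all triples. Colour $u_i$ with $i$ if $u\in P$ and with $-i$
otherwise; both rules give $z$ colour $0$. Each $Y_e^\pm$ has the colour set
$X\cup(-X)$. Its gaps between $-t$ and $t$ have length at most $m$, and the
remaining gap has length $k-2t=m$.

(ii) If $e\subseteq P(S)$, then $Y_e^+\subseteq S$. A $d$-interval containing
$0$ has the form $\{-a,\ldots,b\}$ with $a,b\ge0$ and $a+b=2t-1$, so it contains
$X$ or $-X$. Hence $e\cap P(S)=\emptyset$ would give $Y_e^-\subseteq S$.
\end{proof}

Placing cycles directly on the sets $Y_e^\pm$ could create further, unwanted
cycles. We therefore place them on new vertices.

\begin{definition}
A \emph{link} is a graph or digraph $L$ with two distinct vertices, its
\emph{terminals}, which has an acyclic $(k,d)$-colouring such that both
terminals have colour $0$ and every path from either terminal to the other is
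wide. To \emph{forbid} a vertex set $Y$, $|Y|\ge2$, by means of $L$, add a cycle
through new vertices $y'$ $(y\in Y)$, and for each $y\in Y$ add a copy of $L$
with terminals $y,y'$ whose other vertices are new.
\end{definition}

\begin{lemma}\label{extend}
If $Y$ is wide under an acyclic $(k,d)$-colouring $c$, then $c$ extends to an
acyclic $(k,d)$-colouring of the graph or digraph obtained by forbidding $Y$.
\end{lemma}
\begin{proof}
On the link at $y$, use the colouring of $L$ rotated by $c(y)$. Then
$c(y')=c(y)$, so the added cycle is wide. Any other new cycle lies within a link
or contains a path through a link from one terminal to the other, so it is wide
as well.
\end{proof}

\section{The Complexity of the Star and the Fractional Dichromatic Number}
\label{directed}

\begin{problem}\label{probdir}
Fix $p>1$. Given a digraph $D$, decide whether (a) $\chis(D)\le p$, or whether
(b) $\chif(D)\le p$.
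\end{problem}

For rational $p=k/d$, version (a) is in NP by Theorem~\ref{attained}. For (b), a
basic optimal solution of the linear program defining $\chif(D)$ has at most
$|V(D)|$ non-zero weights, of polynomial bit length by Cramer's rule. This is a
certificate whenever its total weight can be compared with $p$ in polynomial
time.

Let $\vec C(k,d)$ be the digraph on $\Z_k$ with arcs from each $i$ to
$i-1,\ldots,i-m$.

\begin{lemma}\label{intervals}
A set is acyclic in $\vec C(k,d)$ if and only if it lies in a $d$-interval.
\end{lemma}
\begin{proof}
A wide set, traversed in decreasing cyclic order, is a cycle. Within
$\{0,\ldots,d-1\}$ every arc leads to a smaller number, so this interval and its
rotations are acyclic.
\end{proof}

Let $\vec L$ arise from $\vec C(k,d)$ by adding a vertex $0'$ with the same in-
and out-neighbours as $0$. Colour each $i$ with $i$ and $0'$ with $0$. A cycle
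of $\vec L$, or a path between $0$ and $0'$, is then mapped to a closed walk of
positive length in $\vec C(k,d)$, and so is wide by Lemma~\ref{intervals}. Thus
$\vec L$ is a link with terminals $0,0'$. Deleting either terminal leaves a copy
of $\vec C(k,d)$.

Since $\chif\le\chis$, the next theorem shows that both versions of
Problem~\ref{probdir} are NP-hard. It therefore gives the first two items of
Theorem~\ref{main}.

\begin{theorem}\label{hard}
For every real $p>1$, it is NP-hard to distinguish digraphs with $\chis(D)\le p$
from digraphs with $\chif(D)>p$.
\end{theorem}
\begin{proof}
For an even integer $d=2t\ge1/(p-1)$, put $k:=\lfloor pd\rfloor$ and
$\delta:=pd-k$. Then $m=\lfloor(p-1)d\rfloor\ge(p-1)t$, so
\[
|X|\le t/m+2\le s:=1/(p-1)+2,
\]
a bound independent of $d$. If $p$ is rational, fix $d$ so that $\delta=0$. If
$p$ is irrational, the positive multiples of $2p$ are dense modulo $1$, and we
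fix $d$ so that $(3+6s)\delta<\varepsilon$, with $\varepsilon$ from
Theorem~\ref{splitting}.

Given $(U,T)$, make each block a copy of $\vec C(k,d)$ via $i\mapsto u_i$, and
forbid all sets $Y_e^\pm$ by means of $\vec L$. As $k$ and $d$ are constants, the
resulting digraph $D$ is built in polynomial time.

Suppose that $(U,T)$ is splittable. The blocks share only $z$, so each cycle of
$D[W]$ lies in one block. By Lemma~\ref{intervals}, and because $i\mapsto-i$
permutes the $d$-intervals, the colouring of Lemma~\ref{code}(i) is acyclic on
$D[W]$. It extends to $D$ by Lemma~\ref{extend}. Hence $\chis(D)\le k/d\le p$.

Now suppose that $\chif(D)\le p$, and take a random acyclic set $S$ as in
\eqref{random}. By Lemma~\ref{intervals}, a copy of $\vec C(k,d)$ in $D$ has at
most $d$ vertices in $S$. Call it \emph{full} if it has exactly $d$; these then
form a $d$-interval. By Observation~\ref{count}(i), a given copy fails to be full
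with probability at most $d-k/p=\delta/p$. From now on we condition on $z\in S$.
Since $\Pr[z\in S]\ge1/p$, the failure probability becomes at most $\delta$.

Fix $e\in T$. Consider its three blocks and, for each of the at most $6s$ links
$L$ used to forbid $Y_e^\pm$, the copy $L-y$, where $y$ is the terminal in $W$.
With probability at least $1-(3+6s)\delta$, all these copies are full. In that
event $y\in S$ implies $y'\in S$ in each of these links, since otherwise $L-y'$
would have $d+1$ vertices in $S$. As the vertices $y'$ of a forbidden set form a
cycle, $S$ contains neither $Y_e^+$ nor $Y_e^-$. By Lemma~\ref{code}(ii), $P(S)$
then splits $e$.

Taking expectations, some $P(S)$ leaves at most $(3+6s)\delta|T|$ triples
unsplit. This number is $0$ for rational $p$ and less than $\varepsilon|T|$ for
irrational $p$. The claim follows from Theorem~\ref{splitting}(i) and (ii),
respectively.
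\end{proof}

\section{The Complexity of the Circular Vertex Arboricity}\label{undirected}

\begin{problem}\label{probund}
Fix a rational $p>1$. Given a (multi-)graph $G$, decide whether $\va(G)\le p$.
\end{problem}

Write $p=k/d$ with $d$ even. The problem is in NP by Theorem~\ref{attained}. For
hardness we need an undirected link. Write $k=qm+r$ with $1\le r\le m$; then
$q\ge1$ and $r<k$. Let $H$ be the simple graph on $\Z_k$ in which two distinct
vertices are adjacent if they lie in a common wide set of size at most $q+1$.

\begin{lemma}\label{alpha}\leavevmode
\begin{enumerate}
\item[(i)] If $q+1$ coloured vertices form a wide set, then no two of them have
their colours in the same $r$-interval.
\item[(ii)] Every independent set of $H$ has at most $r$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) List the colours in cyclic order, with repetitions. The $q+1$ gaps have
length at most $m$ and sum to $qm+r$, so each has length at least $r$.

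(ii) Let $0\le i<j<k$ and write $j-i=am+b$ with $1\le b\le m$. If $b\ge r$, the
two arcs of the circle between $i$ and $j$ have lengths at most $(a+1)m$ and
$(q-a)m$. They can then be cut into at most $q+1$ gaps in total, each of length
at most $m$, so $i$ and $j$ are adjacent. In an independent set, every positive
difference thus has a residue in $\{1,\ldots,r-1\}$ modulo $m$. After subtracting
the smallest element, the elements therefore have distinct residues in
$\{0,\ldots,r-1\}$.
\end{proof}

Let $H'$ arise from $H$ by adding a vertex $0'$ with the same neighbours as $0$.
Let $L$ arise from $H'$ by replacing each edge with $k+1$ internally disjoint
paths of $q$ edges each.

\begin{lemma}\label{equal}
The graph $L$ is a link with terminals $0,0'$, and every acyclic
$(k,d)$-colouring of $L$ gives the terminals the same colour.
\end{lemma}
\begin{proof}
Colour each $i$ with $i$ and $0'$ with $0$. By the definition of $H$, the inner
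vertices of each replacing path can be coloured so that the path is wide. Every
cycle of $L$, and every path between $0$ and $0'$, contains a whole replacing
path. So $L$ is a link.

Now take any acyclic $(k,d)$-colouring of $L$. For each edge of $H'$, one of its
$k+1$ paths is wide. Otherwise two of them would be coloured from the same
$d$-interval, although they form a cycle. By Lemma~\ref{alpha}(i), the pre-image
in $H'$ of any $r$-interval is independent. It therefore has at most $r$ vertices
in each of the two copies $H'-0$ and $H'-0'$ of $H$, and exactly $r$ by
Observation~\ref{count}(ii). So it contains $0$ if and only if it contains $0'$.
Since $r<k$, distinct colours are separated by some $r$-interval, and the claim
follows.
\end{proof}

The following completes the proof of Theorem~\ref{main}.

\begin{theorem}
Problem~\ref{probund} is NP-complete for every rational $p>1$.
\end{theorem}
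\begin{proof}
Given $(U,T)$, start with the edgeless graph on $W$. By means of $L$, forbid all
sets $Y_e^\pm$, and all sets $\{u_i:i\in A\}$ with $u\in U$ and $A\subseteq\Z_k$
wide. These are at most $2|T|+2^k|U|$ sets, so the resulting graph $G$ is built
in polynomial time.

If $(U,T)$ is splittable, the colouring of Lemma~\ref{code}(i) makes every
forbidden set wide. Thus $\va(G)\le p$ by Lemma~\ref{extend}.

Conversely, let $\va(G)\le p$, so that $G$ has an acyclic $(k,d)$-colouring. By
Lemma~\ref{equal}, each forbidden set has the same colours as its cycle, and so
is wide. The pre-image $S$ of any $d$-interval therefore contains no forbidden
set. In particular, for each $u\in U$ the set $\{i:u_i\in S\}$ lies in a
$d$-interval, and by Observation~\ref{count}(ii) it is the whole interval.
Choosing $S$ so that $z\in S$, we conclude from Lemma~\ref{code}(ii) that $P(S)$
splits every triple. Theorem~\ref{splitting}(i) now gives NP-hardness.
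\end{proof}

\section{Conclusive Remarks}\label{remarks}
The condition for NP-membership in Theorem~\ref{main} cannot simply be dropped.
Lemma~\ref{intervals} gives $\chif(\vec C(k,d))=k/d$, so distinct real numbers
$p>1$ define distinct languages $\{D:\chif(D)\le p\}$. As NP is countable, only
countably many of these belong to NP. By Theorem~\ref{hard}, every one that does
is NP-complete.

A similar count explains why a gap theorem appears for irrational $p$. There are
only countably many polynomial-time reductions from satisfiability. If hardness
holds at uncountably many thresholds, one reduction must serve two of them, say
$p<p'$, and it then separates $\chif\le p$ from $\chif>p'$. So the statement for
all real $p$ is itself a constant-factor inapproximability result. The same is
true of the theorem on the fractional chromatic number quoted by \citet{hss}. For
rational $p$, our proof needs only the NP-completeness of set splitting.

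Finally, \citet{hss} also obtain results beyond their main theorem, on circular
homomorphisms to general targets and on planar inputs. We do not reprove those.

\end{document}
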